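\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Law}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Tail Conditions for Euler and Randomized Midpoint Langevin Sampling with Noisy Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the 2-Wasserstein distance between a Langevin chain with noisy gradients and its exact-gradient version, uniformly over iterations, for the Euler and randomized midpoint schemes and smooth, strongly log-concave targets. The bound involves the Frobenius norm of the noise covariance and a truncated second moment, and it needs no regularity of the noise. First-order accuracy in the step size, previously known under fourth-moment or sub-Gaussian conditions, holds under a third moment. For independent, identically distributed noise we find the exact threshold: the distance is of first order if and only if $\E[|\xi|^2;|\xi|>r]=O(\sqrt{\log r}/r)$. We also characterize every slower polynomial rate. A first-order bound with square-root dependence on dimension holds for independent coordinates with third moments, but in general no directional tail condition weaker than the Gaussian one implies it. For randomized midpoint, we remove a factor of the condition number from the known comparison bound and control the total error for all step sizes up to a constant times the inverse smoothness.
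\end{abstract}

\section{Introduction}\label{sec:intro}

Langevin algorithms sample from $\pi\propto e^{-U}$ on $\R^p$ by alternating gradient steps with Gaussian perturbations. When $\nabla U$ is expensive it is replaced by a random estimate, as in stochastic gradient Langevin dynamics \citep{WT}. We ask how far this replacement moves the law of the chain, as a function of the step size $\alpha$, the dimension $p$ and the tails of the error.

For centered errors with finite variance, \citet{DK} bound the effect on the Euler chain by $O(\sqrt\alpha)$ in 2-Wasserstein distance. The injected Gaussian noise can absorb much of the error, an effect used by \citet{DNR} and by \citet{PWa}. Bounds of order $\alpha$ were obtained by \citet{LW} for bounded, regular errors, and by \citet{PWb} for mean-square Lipschitz errors with a fourth moment.

The closest work is that of \citet{XR}. They allow bias, drop the regularity of the errors, and prove a comparison of order $\alpha\sqrt p$ under a sub-Gaussian condition. They also treat the randomized midpoint (RM) method of \citet{SL}, for which their bound carries an additional factor of the condition number. They show that finite variance is not enough, and ask which weaker tail conditions keep both the first-order rate and the factor $\sqrt p$.

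We answer this question for both schemes. Our main estimate (Theorems~\ref{thm:euler} and~\ref{thm:rm}) takes a simple form for independent, identically distributed (i.i.d.) centered errors $\xi$ with covariance $\Sigma$. If $U$ is $m$-strongly convex and $M$-smooth, the squared distance between the noisy and exact chains is at most a universal constant times
\begin{equation}\label{eq:intro}
\frac{\alpha^2}{m}\|\Sigma\|_F^2+\frac{\alpha}{m}\,\E\bigl[|\xi|^2\min\{1,M\alpha^2|\xi|^2\}\bigr],
\end{equation}
plus, for RM, a term exponentially small in $1/(M\alpha)$. Thus three moments give order $\alpha$. A weighted form of the estimate has a matching lower bound for every such $U$, and the two together give the exact tail condition for each rate $\alpha^\gamma$, $1/2<\gamma\le1$ (Theorem~\ref{thm:threshold}). As for the dimension, the bound $O(\alpha\sqrt p)$ holds for independent coordinates with third moments. Without independence, it cannot hold uniformly in $\alpha$ and $p$ under any directional tail condition heavier than Gaussian (Proposition~\ref{prop:dimension}).

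The arguments of \citet{PWb} and \citet{XR} absorb each error into a single Gaussian increment, which works for displacements $\alpha|\xi|$ up to about $\sqrt\alpha$. We absorb a displacement of size $s$ over a time of order $s^2$, which may span many steps.

Section~\ref{sec:prelim} fixes the schemes and the error model. Section~\ref{sec:upper} contains the upper bounds and Section~\ref{sec:sharp} shows in what sense they are sharp. Section~\ref{sec:discussion} lists what remains open. The longer proofs are in Appendix~\ref{sec:proofs}.

\section{Background and preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $\|X\|_2=(\E|X|^2)^{1/2}$, and $\Law(X)$ for the law of $X$. The distance $W_2(\mu,\nu)$ is the infimum of $\|X-Y\|_2$ over couplings of $\mu$ and $\nu$. Initial states have finite second moments. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line. The following assumption is in force throughout.

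\begin{assumption}[Strong convexity and smoothness]\label{ass:U}
The potential $U\in C^1(\R^p)$ is $m$-strongly convex with $m>0$, and $\nabla U$ is $M$-Lipschitz. We set $\kappa=M/m$.
\end{assumption}

We use the standard consequences \citep[Section~2.1]{Nes}
\begin{equation}\label{eq:mono}
\ip{\nabla U(x)-\nabla U(y)}{x-y}\ge\max\Bigl\{m|x-y|^2,\ \frac1M|\nabla U(x)-\nabla U(y)|^2\Bigr\},
\end{equation}
and the fact that $x\mapsto x-\alpha\nabla U(x)$ is $(1-m\alpha)$-Lipschitz for $\alpha\le1/M$. Integration by parts gives $\int|\nabla U|^2\dd\pi\le Mp$.

\subsection{Exact-drift discretizations}

Let $B$ be a standard Brownian motion in $\R^p$, and put $t_k=k\alpha$ and $s_k=(k+\tau_k)\alpha$. Both schemes have the form
\begin{equation}\label{eq:exact}
\begin{aligned}
Y_k^\circ&=X_k^\circ-\alpha\tau_k\nabla U(X_k^\circ)+\sqrt2\,(B(s_k)-B(t_k)),\\
X_{k+1}^\circ&=X_k^\circ-\alpha\nabla U(Y_k^\circ)+\sqrt2\,(B(t_{k+1})-B(t_k)).
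\end{aligned}
\end{equation}
Euler corresponds to $\tau_k=0$. For RM, the $\tau_k$ are i.i.d.\ uniform on $(0,1)$ and independent of $B$.

For $U\in C^2$ and $\alpha\le1/M$, \citet{PeW} show that the invariant law of the Euler chain is within $6\alpha M\sqrt{p/m}$ of $\pi$. By contraction,
\begin{equation}\label{eq:euler-exact}
W_2(\Law(X_k^\circ),\pi)\le(1-m\alpha)^kW_2(\Law(X_0^\circ),\pi)+12\alpha M\sqrt{p/m}.
\end{equation}
For RM, \citet{YKD} obtain a discretization term of order $(1+\sqrt{\kappa M\alpha})\alpha M\sqrt{p/m}$ when $M\alpha+\sqrt\kappa(M\alpha)^{3/2}\le1/4$. See \citet{CCLZ} for recent results on exact-gradient midpoint methods.

\subsection{Noisy drift evaluations}

The noisy chain starts from $X_0$ with $\Law(X_0)=\Law(X_0^\circ)$ and follows
\begin{equation}\label{eq:noisy}
\begin{aligned}
Y_k&=X_k-\alpha\tau_k(\nabla U(X_k)+b_k'+\xi_k')+\sqrt2\,(B(s_k)-B(t_k)),\\
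X_{k+1}&=X_k-\alpha(\nabla U(Y_k)+b_k+\xi_k)+\sqrt2\,(B(t_{k+1})-B(t_k)).
\end{aligned}
\end{equation}
For Euler, the primed errors are zero. The two evaluations of step $k$ take place at times $t_k$ and $s_k$.

The \emph{history} $\F$ of an evaluation is generated by everything drawn before it: the initial state, $\tau_0,\dots,\tau_k$, the Brownian path up to the time of the evaluation, earlier errors, and possibly auxiliary variables with values in Polish spaces. For each evaluation, with error $b+\xi$, we assume that $\E[\xi\mid\F]=0$ and that the later Brownian increments and later $\tau$'s are jointly independent of $(\F,b,\xi)$. The law of the error may depend on the history in any measurable way. On the biases we assume only
\begin{equation*}
\E|b_k|^2\le\delta^2p,\qquad \E|b_k'|^2\le\delta'^2p\qquad(k\ge0).
\end{equation*}
This contains the model of \citet{XR}, in which $\delta'=\delta$. We write $\E_\tau$ for expectation given $(\tau_k)_{k\ge0}$, which is ordinary expectation for Euler, and
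\begin{equation*}
\D(\alpha)=\sup_{k\ge0}W_2(\Law(X_k),\Law(X_k^\circ)).
\end{equation*}

\section{Wasserstein error under general drift noise}\label{sec:upper}

We describe the centered errors by a covariance level $\Lambda$ and a tail function $T$.

\begin{assumption}[Centered drift errors]\label{ass:noise}
There are $\Lambda\ge0$ and a nonincreasing $T:(0,\infty)\to[0,\infty)$ such that every centered error $\xi$, with history $\F$, satisfies one of the following almost surely.
\begin{enumerate}
\item[(a)] For some weight $\ell=\ell(\xi)\ge1$ with $\E[e^\ell\mid\F]\le6$, and all $r>0$,
\[
\E_\tau\bigl\|\E[e^{\ell-1}\xi\xi^\top\mid\F]\bigr\|_F^2\le\Lambda^2,\qquad \E_\tau\bigl[|\xi|^2;\,|\xi|>r\sqrt\ell\,\bigr]\le T(r).
\]
\item[(b)] The coordinates $\xi^{(i)}$ are independent given $\F$, and for all $r>0$,
\[
\E_\tau\bigl\|\E[\xi\xi^\top\mid\F]\bigr\|_F^2\le\Lambda^2,\qquad \sum_i\E_\tau\bigl[|\xi^{(i)}|^2;\,|\xi^{(i)}|>r\bigr]\le T(r).
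\]
\item[(c)] For some $K$ with $K^2\sqrt p\le\Lambda$, we have $\E[e^{\ip u\xi}\mid\F]\le e^{K^2|u|^2/2}$ for all $u\in\R^p$.
\end{enumerate}
\end{assumption}

The basic case is (a) with $\ell\equiv1$. Other weights serve only to capture the logarithm in Theorem~\ref{thm:threshold}. In all three cases $\E_\tau|\xi|^2\le\sigma^2$, where $\sigma^2:=\sqrt p\,\Lambda$. Our bounds are expressed through
\begin{equation}\label{eq:eps}
\Theta=\int_0^1T\Bigl(\frac{\sqrt v}{\alpha\sqrt M}\Bigr)\dd v,\qquad
\varepsilon=\frac{\alpha\Lambda}{\sqrt m}+\sqrt{\frac{\alpha\Theta}{m}}+\frac{\delta\sqrt p}{m}.
\end{equation}
If $T(r)=\E[|\xi|^2;|\xi|>r]$ for a single random vector $\xi$, then $\Theta=\E[|\xi|^2\min\{1,M\alpha^2|\xi|^2\}]$, as in~\eqref{eq:intro}.

\subsection{Gaussian coupling over many steps}\label{sec:coupling}

The first lemma absorbs one centered displacement $\eta$ into a Brownian path. The displacement is released gradually, $h(t)$ being the part released by time $t$, and one coupling works for all $t$.

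\begin{lemma}[Gaussian coupling at all times]\label{lem:one}
Let $\eta$ be centered, square integrable and independent of $B$. In each case below there are centered random vectors $h(t)$, determined by $\eta$, and a Brownian motion $\widehat B$ such that, for all $t>0$,
\begin{equation}\label{eq:one}
\|h(t)+B(t)-\widehat B(t)\|_2\le\min\Bigl\{\frac{C\lambda}{\sqrt t},\,\|\eta\|_2\Bigr\},\qquad \E|\eta-h(t)|^2\le P(t).
\end{equation}
\begin{enumerate}
\item[(a)] If $\ell=\ell(\eta)\ge1$ and $\E e^\ell\le6$, take $\lambda=\|\E e^{\ell-1}\eta\eta^\top\|_F$ and $P(t)=\E[|\eta|^2;|\eta|^2>t\ell]$.
\item[(b)] If $\eta$ has independent coordinates, take $\lambda=\|\E\eta\eta^\top\|_F$ and $P(t)=\sum_i\E[|\eta^{(i)}|^2;|\eta^{(i)}|^2>t]$.
\item[(c)] If $\E e^{\ip u\eta}\le e^{K^2|u|^2/2}$ for all $u$, take $\lambda=K^2\sqrt p$ and $P=0$.
\end{enumerate}
\end{lemma}

\begin{remark}
The decay $t^{-1/2}$ agrees with the asymptotics of \citet{CNW}. The construction uses the innovation process of stochastic localization \citep{Eldan} and its relation to the heat flow through time inversion \citep[Section~6.3]{KL}. Truncation at a time-dependent radius appears in \citet{Bonis} and \citet{FKS}. Releasing $\eta$ gradually extends the one-step delay that \citet{XR} use for RM, and case (c) relies on their chi-squared computation.
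\end{remark}

We apply the lemma on blocks of
\begin{equation*}
n=\lceil1/(M\alpha)\rceil\text{ steps, of total length }H=n\alpha\in[1/M,2/M].
\end{equation*}
Shift indices so that the block starts at time $0$ with $B(0)=0$, and let $\mathcal H$ be generated by everything drawn before the block. Apart from the drift and the biases, the chain is driven by
\begin{equation*}
S_j=\sqrt2B(t_j)-\alpha\sum_{k<j}\xi_k\quad(j\le n),\qquad
S_j'=\sqrt2B(s_j)-\alpha\sum_{k<j}\xi_k-\alpha\tau_j\xi_j'\quad(j<n).
\end{equation*}

\begin{lemma}[Coupling of one block]\label{lem:block}
Suppose Assumption~\ref{ass:noise} holds and $\alpha\le1/M$. On an extension of the probability space there is a Brownian motion $\widetilde B$ on $[0,H]$, independent of $(\mathcal H,\tau_0,\dots,\tau_{n-1})$, such that
\[
\Delta_j=S_j-\sqrt2\widetilde B(t_j),\qquad \Delta_j'=S_j'-\sqrt2\widetilde B(s_j)
\]
satisfy $\E[\Delta_j\mid\mathcal H]=0$ and $\|\Delta_j\|_2,\|\Delta_j'\|_2\le\mathcal E$, where
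\[
\mathcal E^2=C\Bigl(\frac{\alpha^2\Lambda^2+\alpha\Theta}{M}+\alpha^2\sigma^2e^{-1/(M\alpha)}\Bigr).
\]
For Euler the last term is absent.
\end{lemma}

The errors are removed one at a time, the last one first, so their dependence on the state causes no difficulty. This combination of Lindeberg replacement with a Gaussian convolution bound follows \citet{Zhai} and \citet{FKS}; here it is carried out on paths. The costs of absorbing the released parts add linearly. The unreleased parts are martingale differences, so their costs add in squares. This is what lowers the moment requirement to three.

\subsection{Error rate for Euler discretization with noisy drift}\label{sec:euler}

We drive the exact chain by $\widetilde B$. Inside a block, the co-coercivity inequality in~\eqref{eq:mono} controls the effect of the $\Delta_j$ on the drift. Across blocks, the endpoint errors are centered and accumulate in squares.

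\begin{theorem}[Drift error for Euler]\label{thm:euler}
Under Assumption~\ref{ass:noise}, the Euler chains satisfy $\D(\alpha)\le C\varepsilon$ for every $\alpha\le1/M$.
\end{theorem}

If $U\in C^2$, adding~\eqref{eq:euler-exact} gives the overall error
\begin{equation}\label{eq:euler-overall}
W_2(\Law(X_k),\pi)\le(1-m\alpha)^kW_2(\Law(X_0),\pi)+12\alpha M\sqrt{p/m}+C\varepsilon.
\end{equation}
The next corollary evaluates $\varepsilon$. It applies to RM as well.

\begin{corollary}[Moment conditions]\label{cor:moments}
Let $\delta=0$, and suppose one of the following holds for all centered errors, conditionally on their histories.
\begin{enumerate}
\item[(i)] $\E\xi\xi^\top\preceq K^2I_p$ and $\E|\xi|^q\le(K\sqrt p)^q$ for some $2\le q<4$. Then
\[
\sqrt m\,\varepsilon\le\alpha K^2\sqrt p+\sqrt{\tfrac{2}{4-q}}\;\alpha^{(q-1)/2}M^{(q-2)/4}(K\sqrt p)^{q/2}.
\]
\item[(ii)] The coordinates are independent and $\E|\xi^{(i)}|^3\le K^3$. Then $\sqrt m\,\varepsilon\le\alpha\sqrt p\,(K^2+2K^{3/2}M^{1/4})$.
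\item[(iii)] The error is sub-Gaussian with parameter $K$. Then $\sqrt m\,\varepsilon=\alpha K^2\sqrt p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\Lambda=K^2\sqrt p$ and, respectively, $T(r)=(K\sqrt p)^qr^{2-q}$, $T(r)=K^3p/r$ and $T=0$.
\end{proof}

Case (iii) recovers the Euler theorem of \citet{XR} up to a constant. Case (i) gives order $\alpha$ at $q=3$, and for $q>3$ its leading term as $\alpha\to0$ is the sub-Gaussian one.

\citet{PWb} impose moments under $\pi$ rather than along the chain. Their setting is also covered.

\begin{corollary}[Mean-square Lipschitz errors]\label{cor:lip}
Let $U\in C^2$, and let the Euler errors be $\xi(X_k,\omega_k)$ with i.i.d.\ $\omega_k$, where $\E\xi(x,\omega)=0$ and $\E|\xi(x,\omega)-\xi(y,\omega)|^2\le C_G|x-y|^2$. Put $\xi_*=\xi(Z,\omega)$ with $Z\sim\pi$ independent of $\omega$, and suppose $\E|\xi_*|^2<\infty$. Then $\Lambda_*^2=\E\|\E[\xi_*\xi_*^\top\mid Z]\|_F^2$ is finite. If $\alpha\le\min\{1/M,\,m/(m^2+2C_G)\}$, any invariant law $\widetilde\pi$ of the noisy chain with finite second moment satisfies
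\[
\sqrt m\,W_2(\widetilde\pi,\pi)\le C\Bigl(\alpha M\sqrt p+\alpha\Lambda_*+\sqrt{\alpha\,\E[|\xi_*|^2\min\{1,M\alpha^2|\xi_*|^2\}]}\Bigr).
\]
\end{corollary}

\begin{proof}
The variance of $\xi(x,\omega)$ grows at most quadratically in $x$, so $\Lambda_*<\infty$. Start the chain from $\widetilde\pi$ and write $w=W_2(\widetilde\pi,\pi)$. Before step $k$, draw $Z_k\sim\pi$ optimally coupled with $X_k$. Let $\bar X$ be the Euler chain with the same initial state and Brownian motion and with errors $\xi(Z_k,\omega_k)$. Then
\[
\|X_{k+1}-\bar X_{k+1}\|_2^2\le(1-m\alpha)\|X_k-\bar X_k\|_2^2+\alpha^2C_Gw^2,
\]
so $\|X_k-\bar X_k\|_2^2\le\alpha C_Gw^2/m\le w^2/2$. Hence $w\le w/\sqrt2+W_2(\Law(\bar X_k),\pi)$. Apply~\eqref{eq:euler-overall} to $\bar X$ and let $k\to\infty$.
\end{proof}

Up to a constant, this implies the bound $\alpha M\sqrt p+\alpha(\E|\xi_*|^4)^{1/2}$ of \citet[Theorem~1]{PWb}. It remains of order $\alpha$ when only $\E|\xi_*|^3$ is finite.

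\subsection{Error rate for randomized midpoint with noisy drift}\label{sec:rm}

In RM, the second error is absorbed by the Brownian path after the midpoint. The first error affects only the midpoint, and it is absorbed by the Brownian bridge within the step. Both are accounted for in Lemma~\ref{lem:block}, so RM obeys essentially the same bound as Euler.

\begin{theorem}[Drift error for randomized midpoint]\label{thm:rm}
Under Assumption~\ref{ass:noise}, if $\alpha\le1/(8M\sqrt\kappa)$, the RM chains satisfy
\begin{equation*}
\D(\alpha)\le C\bigl(\varepsilon+\alpha\delta'\sqrt{\kappa p}+\alpha\sigma e^{-1/(4M\alpha)}\bigr).
\end{equation*}
\end{theorem}

For sub-Gaussian errors and $\delta'=\delta$, this gives
\begin{equation*}
\D(\alpha)\le C\alpha\sqrt p\Bigl(e^{-1/(4M\alpha)}K+\frac{K^2}{\sqrt m}\Bigr)+\frac{C\delta\sqrt p}{m}.
\end{equation*}
The bound of \citet{XR} has $10\kappa K$ in place of $e^{-1/(4M\alpha)}K$, and requires $\alpha K^2\le1$ in addition.

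Using $\widetilde B$ to drive the Langevin diffusion itself gives a bound relative to $\pi$ on a larger range of step sizes.

\begin{theorem}[Overall error of noisy randomized midpoint]\label{thm:overall}
Under Assumption~\ref{ass:noise}, if $\alpha\le1/(8M)$, then for every $k\ge0$,
\begin{equation*}
W_2(\Law(X_k),\pi)\le e^{-mk\alpha/32}W_2(\Law(X_0),\pi)+C\bigl(\alpha M\sqrt{p/m}+\varepsilon+\alpha\delta'\sqrt{\kappa p}\bigr).
\end{equation*}
\end{theorem}

\begin{remark}
The bias of the first evaluation enters with a factor $\alpha$, and any part of its error may be counted in $b_k'$. First-order accuracy therefore requires only that this error be bounded in $L^2$. It need not be centered.
\end{remark}

\section{Sharpness of the bounds}\label{sec:sharp}

The term $\alpha\Lambda/\sqrt m$ is already attained by Euler with $U(x)=m|x|^2/2$ and Gaussian errors of covariance $\Sigma\preceq I_p/\alpha$. There the two invariant laws are centered Gaussians with covariances $(2I_p+\alpha\Sigma)/(m(2-m\alpha))$ and $2I_p/(m(2-m\alpha))$, at distance of order $\alpha\|\Sigma\|_F/\sqrt m$. We turn to the tail term.

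\paragraph{Dependence on the step size.}
The following characterization holds for every potential satisfying Assumption~\ref{ass:U}.

\begin{theorem}[Exact tail condition]\label{thm:threshold}
Consider Euler or RM without bias, with errors that are i.i.d.\ copies of a fixed centered $\xi\in L^2$, independent of $X_0$, $B$ and $(\tau_k)$. Suppose $\E e^{\theta|X_0|^2}<\infty$ for some $\theta>0$, and let $T_\xi(r)=\E[|\xi|^2;|\xi|>r]$. For each $\gamma\in(1/2,1]$,
\begin{equation*}
\D(\alpha)=O(\alpha^\gamma)\ \text{ as }\alpha\to0
\quad\Longleftrightarrow\quad
T_\xi(r)=O\Bigl(\Bigl(\frac{\sqrt{\log r}}{r}\Bigr)^{2\gamma-1}\Bigr)\ \text{ as }r\to\infty.
\end{equation*}
If $T_\xi(r)\asymp r^{2-q}$ with $2<q<3$, then
\begin{equation*}
\D(\alpha)\asymp\alpha^{(q-1)/2}\,(\log(1/\alpha))^{-(q-2)/4}.
\end{equation*}
The upper bounds also hold for history-dependent errors whose conditional second moments and tails satisfy the same bounds uniformly.
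\end{theorem}

So a third moment is sufficient for first order and not quite necessary, while no moment of lower order suffices. The counterexample of \citet{XR} has $q=5/2$. They prove a lower bound of order $\alpha^{7/8}$, and the true order of $\D(\alpha)$ is $\alpha^{3/4}(\log(1/\alpha))^{-1/8}$. For the Student $t_{2.05}$ noise in their strongly convex experiment the exponent is $0.525$, consistent with the roughly half-order decay they observe.

\paragraph{Dependence on the dimension.}
The spike examples of \citet{PWb} show that a variance bound does not give $\alpha\sqrt p$. A different obstruction, noise with low entropy, persists under much lighter tails.

\begin{proposition}[Low-entropy noise]\label{prop:dimension}
Let $U(x)=|x|^2/2$, $X_0=0$ and $\alpha\le1/8$. For either scheme, let the $\xi_k$ be i.i.d.\ uniform on a list $\pm v_1,\dots,\pm v_N$ with $|v_i|=R$, and let all other errors vanish.
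\begin{enumerate}
\item[(i)] If $\alpha R^2\ge C\log(2N)$, then $\D(\alpha)^2\ge c\,\alpha R^2\min\{1,\alpha^2R^2/\log(2N)\}$.
\item[(ii)] Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\psi(r)=o(r^2)$. There are a constant $C_\psi$ and, for each $p$, a list with $R=\sqrt p$ such that
\[
\Pr(|\ip u{\xi_k}|>r)\le C_\psi e^{-\psi(r)}\qquad\text{for all unit vectors $u$ and all }r\ge0,
\]
and yet, for each fixed $\alpha$, $\D(\alpha)\ge c\sqrt{\alpha p}$ for all large $p$.
\end{enumerate}
\end{proposition}

Part (i), with $v_i$ proportional to the coordinate vectors, shows that the second term of~\eqref{eq:intro} is attained up to a factor $\log(2p)$. By part (ii), no such $\psi$ implies a bound $C\alpha\sqrt p$ that is uniform in $\alpha$ and $p$.

\paragraph{Dependence on the condition number.}
One might hope to replace $M$ by $m$ in~\eqref{eq:intro}, which would remove the smoothness constant altogether. This is false.

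\begin{proposition}[The constant $M$ is needed]\label{prop:kappa}
For all large $d$ there are a potential on $\R^{d+1}$ with $m=1/d$ and $M=3$, and bounded i.i.d.\ centered errors, such that the Euler chains with $\alpha=1/4$ satisfy $\D(\alpha)\asymp\varepsilon\asymp\sqrt{d\log d}$. With $m$ in place of $M$ in the definition of $\Theta$, one would have $\varepsilon=O(\log d)$.
\end{proposition}

\section{Discussion}\label{sec:discussion}

The two parts of the question of \citet{XR} have different answers. The first-order rate survives to slightly beyond a third moment, at a threshold that is the same for both schemes and for all smooth, strongly convex potentials. The uniform factor $\sqrt p$ requires either Gaussian tails or further structure, such as independent coordinates.

Some limitations remain. Our universal constants are not optimized, and in the sub-Gaussian Euler case the explicit constants of \citet{XR} are better. The necessity part of Theorem~\ref{thm:threshold} concerns i.i.d.\ errors. The bound~\eqref{eq:intro} is attained in the examples above, but it is not a two-sided estimate for every noise law. For RM, the distance to $\pi$ is controlled for $\alpha\le1/(8M)$, whereas the comparison with the exact chain still needs $\alpha\le1/(8M\sqrt\kappa)$. We do not know whether that restriction is necessary. Finally, Lemmas~\ref{lem:one} and~\ref{lem:block} do not use convexity, so they may be useful for other targets and discretizations.

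\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:coupling}}

We use two classical facts from filtering \citep[Chapter~7]{LS}. Let $\beta$ be a Brownian motion independent of a measurable process $u$ with $\E\int_0^r|u_v|^2\dd v<\infty$ for all $r$, and set
\begin{equation}\label{eq:filter}
O_r=\int_0^ru_v\dd v+\beta_r,\qquad \hat u_r=\E[u_r\mid O_v,\ v\le r].
\end{equation}
Then $O_r-\int_0^r\hat u_v\dd v$ is a Brownian motion. Moreover, the relative entropy $I(r)$ of the law of $(O_v)_{v\le r}$ with respect to Wiener measure equals $\frac12\int_0^r\E|\hat u_v|^2\dd v$.

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Case (b) follows by applying case (a), with $\ell\equiv1$, to each coordinate. The resulting scalar Brownian motions are independent, and squared errors add. It remains to treat (a) and (c).

\emph{Construction.} In case (a) put $f_r=\eta\mathbf 1\{r|\eta|^2<\ell\}$, and in case (c) put $f_r=\eta$. Define
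\[
u_r=f_r-\E f_r,\qquad h(t)=t\int_0^{1/t}u_r\dd r.
\]
In case (c), $h(t)=\eta$. In case (a), $\eta-h(t)$ is obtained by centering $\eta(1-t\ell/|\eta|^2)_+$. This gives the second bound in~\eqref{eq:one}.

By time inversion, $\beta_r=rB(1/r)$ is a Brownian motion. With the notation~\eqref{eq:filter}, we have $tO_{1/t}=h(t)+B(t)$. A second inversion shows that $\widehat B(t)=t\bigl(O_{1/t}-\int_0^{1/t}\hat u_r\dd r\bigr)$ is a Brownian motion, and
\[
h(t)+B(t)-\widehat B(t)=t\int_0^{1/t}\hat u_r\dd r.
\]
Since $\|\hat u_r\|_2\le\|u_r\|_2\le\|\eta\|_2$, Minkowski's inequality reduces the lemma to
\begin{equation}\label{eq:leak}
\E|\hat u_r|^2\le C\lambda^2r\qquad(r>0).
\end{equation}

Fix $r$. Let $\E_0$ denote integration of the path $O$ against Wiener measure, and $\E_u$ integration over $u$ with $O$ fixed. The likelihood of $O$ given $u$ is $\Phi^u=\exp(\int_0^r\ip{u_v}{\mathrm dO_v}-\frac12\int_0^r|u_v|^2\dd v)$. For an independent copy $(\eta',u',\ell')$,
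\[
\E_0[\Phi^u\Phi^{u'}]=e^Q,\qquad Q=\int_0^r\ip{u_v}{u_v'}\dd v.
\]

\emph{Case (a).} We have $\int_0^\infty|f_v|^2\dd v\le\ell$ and $\E\ell\le\log6$. Hence
\[
\E\int_0^\infty|u_v|^2\dd v\le\log6,\qquad \frac12\int_0^\infty|u_v|^2\dd v\le\ell+\log6.
\]
As $u$ is centered, Jensen's inequality gives $\E_u\Phi^u\ge6^{-1/2}$. By Bayes' formula and $\E\ip{u_r}{u_r'}=0$,
\[
\E|\hat u_r|^2=\E_0\frac{|\E_u[u_r\Phi^u]|^2}{\E_u\Phi^u}\le\sqrt6\,\E\bigl[\ip{u_r}{u_r'}e^Q\bigr]=\sqrt6\,\E\bigl[\ip{u_r}{u_r'}(e^Q-1)\bigr].
\]
Now $|e^Q-1|\le|Q|e^{|Q|}\le36|Q|e^\ell e^{\ell'}$. With $A_v=\E[e^\ell u_vu_v^\top]$ we have $\E[e^\ell e^{\ell'}\ip{u_v}{u_v'}^2]=\|A_v\|_F^2$, so the Cauchy--Schwarz inequality yields
\[
\E|\hat u_r|^2\le C\int_0^r\|A_r\|_F\|A_v\|_F\dd v.
\]
Finally, $(\E f_v)(\E f_v)^\top\preceq\E\eta\eta^\top$, and therefore
\[
0\preceq A_v\preceq2\E[e^\ell\eta\eta^\top]+12\E[\eta\eta^\top]\preceq14\E[e^\ell\eta\eta^\top].
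\]
The Frobenius norm is monotone on positive semidefinite matrices, which proves~\eqref{eq:leak}.

\emph{Case (c).} Let $G\sim\mathcal N(0,I_p)$ be independent of $\eta'$. For $rK^2<1$, Jensen's inequality and two applications of the sub-Gaussian bound give, as in \citet{XR},
\[
e^{I(r)}\le\E e^{r\ip\eta{\eta'}}\le\E e^{r^2K^2|\eta'|^2/2}=\E e^{rK\ip G{\eta'}}\le\E e^{r^2K^4|G|^2/2}=(1-r^2K^4)^{-p/2}.
\]
Here $\hat u$ is a martingale, so $\E|\hat u_r|^2$ is nondecreasing. If $rK^2\le1/4$, it follows that $\frac r2\E|\hat u_r|^2\le I(2r)\le\frac83r^2K^4p$. If $rK^2>1/4$, then $\E|\hat u_r|^2\le K^2p\le4rK^4p$. This proves~\eqref{eq:leak}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Condition on the $\tau$'s. By the independence in the error model, this does not change the law of an error given its history. Apply Lemma~\ref{lem:one} conditionally on the history to each of
\[
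\eta_k=-\alpha\xi_k/\sqrt2,\qquad \eta_k'=-\alpha\xi_k'/\sqrt2,
\]
and call the resulting functions $h_k$ and $h_k'$. The construction is explicit and depends measurably on the conditional law. By Assumption~\ref{ass:noise}, the $\E_\tau$-mean squares of the two quantities in~\eqref{eq:one} at time $u$ are at most
\begin{equation}\label{eq:two}
\min\{C\alpha^4\Lambda^2/u,\ \alpha^2\sigma^2\}\qquad\text{and}\qquad\alpha^2T(\sqrt{2u}/\alpha).
\end{equation}

\emph{Intermediate arrays.} Let $A^{(0)}$ be the array of values of $B$ at the times $t_j$ and $s_j$ of the block. List the evaluations in chronological order, and obtain $A^{(i)}$ from $A^{(i-1)}$ by adding the contribution of the $i$th one:
\begin{itemize}
\item the error $\xi_k$ adds $h_k(t-s_k)$ to the entry at each time $t>s_k$;
\item for RM, the error $\xi_k'$ adds $\tau_kh_k'(v_k)$ to the entry at time $s_k$ only, where $v_k=\alpha(1-\tau_k)/\tau_k$.
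\end{itemize}
Let $A$ be the final array. For $t\in\{t_j,s_j\}$ and $k<j$, we have
\begin{equation}\label{eq:gaps}
t-s_k\ge\alpha(j-k-\tau_k),\qquad v_j\ge\alpha(1-\tau_j).
\end{equation}

\emph{Unreleased parts.} The difference between $S_j/\sqrt2$ and the corresponding entry of $A$ is $\sum_{k<j}(\eta_k-h_k(t_j-s_k))$. For $S_j'$, replace $t_j$ by $s_j$ and add $\tau_j(\eta_j'-h_j'(v_j))$. These are sums of martingale differences. By~\eqref{eq:two} and~\eqref{eq:gaps}, their mean squares are at most
\begin{equation}\label{eq:pending}
2\alpha^2\sum_{i=1}^n\E\,T\Bigl(\frac{\sqrt{2\alpha(i-\tau_0)}}\alpha\Bigr)\le2\alpha\int_0^HT\Bigl(\frac{\sqrt{2u}}\alpha\Bigr)\dd u\le2\alpha H\Theta\le\frac{4\alpha\Theta}M.
\end{equation}
The first inequality is an identity for RM, and follows from the monotonicity of $T$ for Euler.

\emph{Released parts.} We couple $A^{(i)}$ with a copy of $A^{(i-1)}$, conditionally on the history of the $i$th evaluation. All earlier contributions are fixed under this conditioning, and no later ones are present.

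If the error is $\xi_k$, then $B(s_k+\cdot)-B(s_k)$ is a Brownian motion independent of it. Replace the sum of this path and $h_k$ by the Brownian motion $\widehat B$ of Lemma~\ref{lem:one}. The result has the conditional law of $A^{(i-1)}$, and the mean squared change of the entry at $t>s_k$ obeys the first bound in~\eqref{eq:two} with $u=t-s_k$.

If the error is $\xi_k'$, consider the bridge value
\[
\Gamma=B(s_k)-(1-\tau_k)B(t_k)-\tau_kB(t_{k+1})\sim\mathcal N(0,\tau_k^2v_kI_p).
\]
It is independent of the history, of $\xi_k'$ and of all other entries. Apply Lemma~\ref{lem:one} at the single time $v_k$ to replace $\Gamma/\tau_k+h_k'(v_k)$ by a Gaussian vector with the law of $\Gamma/\tau_k$. Only the entry at $s_k$ changes, and the first bound in~\eqref{eq:two} holds with $u=v_k$.

Glue these couplings conditionally on $\mathcal H$ and the $\tau$'s of the block, starting from the actual array $A$ and using fresh randomness. This yields an array $\widetilde A$ with the conditional law of $A^{(0)}$. Interpolating it by independent Brownian bridges gives a Brownian motion $\widetilde B$ with the required independence.

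Fix $t\in\{t_j,s_j\}$ and apply Minkowski's inequality to that entry of $A-\widetilde A$. By~\eqref{eq:gaps}, the errors $\xi_k$ with $k\le j-2$ contribute at most
\[
\sum_{i=1}^n\frac{C\alpha^2\Lambda}{\sqrt{i\alpha}}\le C\alpha\Lambda\sqrt H\le\frac{C\alpha\Lambda}{\sqrt M}.
\]
Only $\xi_{j-1}$ and $\xi_j'$ remain. Each has mean squared contribution at most
\[
\E\min\Bigl\{\frac{C\alpha^3\Lambda^2}{1-\tau_0},\ \alpha^2\sigma^2\Bigr\}.
\]
For Euler this is at most $C\alpha^2\Lambda^2/M$. For RM, splitting the expectation at $1-\tau_0=e^{-1/(M\alpha)}$ bounds it by $C\alpha^2\Lambda^2/M+\alpha^2\sigma^2e^{-1/(M\alpha)}$. Together with~\eqref{eq:pending}, this proves the $L^2$ bounds. Both $S_j$ and $\widetilde B(t_j)$ are centered given $\mathcal H$, hence so is $\Delta_j$.
\end{proof}

\subsection{Proofs for Sections~\ref{sec:euler} and~\ref{sec:rm}}

The three upper bounds share one stability estimate.

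\begin{lemma}[Stability over a block]\label{lem:stable}
Let $D_0,\Delta_j,b_j,Y_j,Y_j^\circ$ be square-integrable random vectors, and set
\[
g_j=\nabla U(Y_j)-\nabla U(Y_j^\circ),\qquad V_j=D_0-\alpha\sum_{i<j}(g_i+b_i),\qquad D_j=V_j+\Delta_j,
\]
where $\Delta_0=0$. Write
\[
x_j=\sqrt m\,\|V_j\|_2,\qquad y_j=\|g_j\|_2/\sqrt M,\qquad w_j=\sqrt M\,\|Y_j-Y_j^\circ-V_j\|_2.
\]
Suppose $\E\ip{D_0}{\Delta_n}=0$ and that, for some $z\ge0$, $\sqrt M\|\Delta_j\|_2\le z$ and $\|b_j\|_2\le\sqrt m\,z$ for all $j$. Suppose also that one of the following holds for all $j<n$:
\[
\text{(i)}\ \ M\alpha\le1\text{ and }w_j\le z;\qquad\qquad
\text{(ii)}\ \ M\alpha\le\tfrac18\text{ and }w_j\le\tfrac17(x_j+y_j)+z.
\]
Then
\[
\|D_n\|_2^2\le e^{-mH/16}\|D_0\|_2^2+CHz^2,\qquad \|D_j\|_2\le e^{-mj\alpha/32}\|D_0\|_2+C\sqrt H\,z\quad(j\le n).
\]
\end{lemma}

\begin{proof}
Drop the index $j$ and put $E=Y-Y^\circ$. By~\eqref{eq:mono}, $\ip gE\ge\frac m4|E|^2+\frac3{4M}|g|^2$. Also $m\|E\|_2^2\ge\frac12x^2-w^2$. Therefore
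\begin{align*}
\frac{\|V_{j+1}\|_2^2-\|V_j\|_2^2}\alpha
&=-2\E\ip gE+2\E\ip g{E-V}-2\E\ip bV+\alpha\|g+b\|_2^2\\
&\le-\tfrac14x^2+\tfrac12w^2-\tfrac32y^2+2yw+2xz+M\alpha(y+z)^2.
\end{align*}
In case (i), the terms not involving $z$ are at most $-\frac14x^2-\frac12y^2$. In case (ii), they are at most
\[
\bigl(-\tfrac14+\tfrac1{49}+\tfrac17\bigr)x^2+\bigl(-\tfrac32+\tfrac1{49}+\tfrac37+\tfrac18\bigr)y^2.
\]
In both cases the right-hand side is at most
\[
-\tfrac1{12}(x^2+y^2)+Cz(x+y+z)\le-\tfrac1{16}(x^2+y^2)+Cz^2.
\]
Iterating, and using $(1-m\alpha/16)^n\ge1-mH/16\ge1/2$, we get
\begin{equation}\label{eq:V}
\|V_j\|_2^2\le e^{-mj\alpha/16}\|D_0\|_2^2-\frac\alpha{32}\sum_{i<j}y_i^2+CHz^2.
\end{equation}
Since $\|\Delta_j\|_2^2\le z^2/M\le Hz^2$, the second claim follows. For the first, orthogonality gives
\[
\|D_n\|_2^2=\|V_n\|_2^2+2\E\ip{V_n-D_0}{\Delta_n}+\|\Delta_n\|_2^2\le\|V_n\|_2^2+2\alpha\sum_{i<n}(y_i+z)z+Hz^2.
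\]
Now use $2y_iz\le y_i^2/32+32z^2$ and~\eqref{eq:V}.
\end{proof}

If the lemma applies on consecutive blocks with the same $z$, summing a geometric series gives
\begin{equation}\label{eq:global}
\|D_k\|_2\le e^{-mk\alpha/32}\|D_0\|_2+Cz/\sqrt m\qquad(k\ge0),
\end{equation}
because $mH\le2$.

\begin{proof}[Proof of Theorems~\ref{thm:euler} and~\ref{thm:rm}]
Take $X_0^\circ=X_0$. On each block, run~\eqref{eq:exact} with the same $\tau$'s as the noisy chain and with the Brownian motion $\widetilde B$ of Lemma~\ref{lem:block}. The variables added by the coupling are drawn from the data generated so far and fresh randomness. They can thus be included in later histories without changing the conditional laws of later errors. The independence in Lemma~\ref{lem:block} shows that $X^\circ$ has the law of the exact chain.

Within a block, $D_j=X_j-X_j^\circ$ has the form required in Lemma~\ref{lem:stable}. The vector $D_0$ is $\mathcal H$-measurable, so $\E\ip{D_0}{\Delta_n}=0$. Subtracting the midpoint equations gives
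\[
Y_j-Y_j^\circ-V_j=\Delta_j'-\alpha\tau_j\bigl(\nabla U(X_j)-\nabla U(X_j^\circ)+b_j'\bigr).
\]
For Euler, case (i) holds with $z=\sqrt M\mathcal E+\delta\sqrt{p/m}$, and~\eqref{eq:global} proves Theorem~\ref{thm:euler}. For RM,
\[
w_j\le M\alpha\sqrt\kappa\,x_j+\sqrt M\,(2\mathcal E+\alpha\delta'\sqrt p)\le x_j/8+z,\qquad z=\sqrt M\,(2\mathcal E+\alpha\delta'\sqrt p)+\delta\sqrt{p/m}.
\]
So case (ii) holds. Theorem~\ref{thm:rm} follows from~\eqref{eq:global}, since $1/(M\alpha)\ge8\sqrt\kappa$ implies $\sqrt\kappa\,e^{-1/(2M\alpha)}\le e^{-1/(4M\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overall}]
Couple $Z(0)\sim\pi$ optimally with $X_0$, and solve $\mathrm dZ=-\nabla U(Z)\dd t+\sqrt2\dd\widetilde B$ block by block. Then $Z$ is stationary. Within a block set
\[
D_j=X_j-Z(t_j),\qquad Y_j^\circ=Z(s_j),\qquad \zeta_j=\alpha\nabla U(Z(s_j))-\int_{t_j}^{t_{j+1}}\nabla U(Z(t))\dd t.
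\]
The $\tau$'s of the block are independent of $(\mathcal H,\widetilde B)$. Hence $Y_j^\circ\sim\pi$, and the $\zeta_j$ are independent and centered given $(\mathcal H,\widetilde B)$. For $|t-s|\le\alpha$ we have $\|Z(t)-Z(s)\|_2\le\alpha\sqrt{Mp}+\sqrt{2\alpha p}\le2\sqrt{\alpha p}$. It follows that
\[
\Bigl\|\sum_{i<j}\zeta_i\Bigr\|_2^2\le4n\alpha^3M^2p\le8\alpha^2Mp.
\]
Now $D_j$ has the form in Lemma~\ref{lem:stable} with $\Delta_j-\sum_{i<j}\zeta_i$ in place of $\Delta_j$, and this vector is centered given $\mathcal H$. Moreover,
\[
Y_j-Y_j^\circ-V_j=\Delta_j'-\sum_{i<j}\zeta_i+\int_{t_j}^{s_j}\nabla U(Z(t))\dd t-\alpha\tau_j(\nabla U(X_j)+b_j').
\]
To bound the last gradient, combine
\begin{align*}
\|\nabla U(X_j)\|_2&\le\|g_j\|_2+\sqrt{Mp}+M\|Y_j-X_j\|_2,\\
\|Y_j-X_j\|_2&\le\alpha\bigl(\|\nabla U(X_j)\|_2+\delta'\sqrt p+\sigma\bigr)+\sqrt{2\alpha p}.
\end{align*}
As $M\alpha\le1/8$, we obtain $\|\nabla U(X_j)\|_2\le\frac87(\|g_j\|_2+2\sqrt{Mp}+\delta'\sqrt p+\sigma)$. Thus $w_j\le y_j/7+z$, and case (ii) holds, with
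\[
z=C\sqrt M\bigl(\mathcal E+\alpha\sqrt{Mp}+\alpha\sigma+\alpha\delta'\sqrt p\bigr)+\delta\sqrt{p/m}.
\]
Since $\sqrt M\sigma=(M\sqrt p\,\Lambda)^{1/2}\le M\sqrt p+\Lambda$, the theorem follows from~\eqref{eq:global}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
In this proof constants may depend on everything except $\alpha$, which is taken small. Write $L=\log(1/\alpha)$.

\emph{Upper bound.} Suppose that, for some $0<a\le1$, $\nu\ge0$ and $A>0$,
\[
\E[|\xi|^2;|\xi|>r\mid\F]\le A(e+r)^{-a}\log^\nu(e+r)\qquad(r\ge0).
\]
We claim that
\begin{equation}\label{eq:up}
\D(\alpha)^2\le C\bigl(\alpha^2+\alpha^{1+a}L^{\nu-a/2}\bigr).
\end{equation}
Take $\ell=1+\frac a2\log_+(|\xi|/\sqrt A)$. Since $\E[|\xi|^2\mid\F]\le A$, we have $\E[e^\ell\mid\F]\le2^{1/4}e<6$. The conditional moment of order $2+a/2$ is bounded, so Assumption~\ref{ass:noise}(a) holds with $\Lambda\le C$. On $\{|\xi|>r\sqrt\ell\}$ we have $|\xi|>r$, hence $\ell\ge c\log(e+r)$ and $|\xi|>r\sqrt{c\log(e+r)}$. We may therefore choose
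\[
T(r)\le C(e+r)^{-a}\log^{\nu-a/2}(e+r).
\]
In the integral defining $\Theta$, the range $v\le\alpha$ contributes at most $C\alpha$. For $v>\alpha$ the logarithm is comparable to $L$, and this range contributes at most $C\alpha^aL^{\nu-a/2}$. Theorems~\ref{thm:euler} and~\ref{thm:rm} give~\eqref{eq:up}.

\emph{Lower bound.} We show that
\begin{equation}\label{eq:low}
\D(\alpha)\ge c\sqrt{\alpha\,T_\xi(C\sqrt L/\alpha)}-\alpha^2.
\end{equation}
Translate the minimizer of $U$ to $0$, so that $|\nabla U(x)|\le M|x|$, and let $n=\lceil1/(M\alpha)\rceil$. Gronwall's inequality applied to~\eqref{eq:noisy} gives
\begin{equation}\label{eq:growth}
|X_n|\le C\Bigl(|X_0|+\sup_{t\le2/M}|B(t)|+\max_{j\le n}\Bigl|\alpha\sum_{i<j}\xi_i\Bigr|+\alpha^2\sum_{i<n}|\xi_i'|\Bigr).
\end{equation}
With the errors set to zero, this shows that $\E e^{c|X_n^\circ|^2}\le C$. Hence $\|(|X_n^\circ|-R)_+\|_2\le\alpha^2$ for $R=C_1\sqrt L$ with $C_1$ large.

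For $k<n$, let $X^{(k)}$ be the noisy chain with $\xi_k$ replaced by $0$. It is independent of $\xi_k$, and $\E|X_n^{(k)}|^2\le C$ by~\eqref{eq:growth} and Doob's inequality. With all random inputs fixed, one step of either scheme is the identity plus a $2M\alpha$-Lipschitz map. Consequently,
\[
|X_n-X_n^{(k)}|\ge(1-2M\alpha)^n\alpha|\xi_k|\ge c_0\alpha|\xi_k|,\qquad c_0=e^{-8}.
\]
Put $r=4R/(c_0\alpha)$ and
\[
\Omega_k=\bigl\{|X_n^{(k)}|\le R,\ \text{and }|\xi_i|\le r\text{ for all }i<n,\ i\ne k\bigr\}.
\]
This event is independent of $\xi_k$, and $\Pr(\Omega_k^c)\le C/R^2+n\E|\xi|^2/r^2\le1/2$. The events $\Omega_k\cap\{|\xi_k|>r\}$ are disjoint. On the $k$th one, $|X_n|-R\ge c_0\alpha|\xi_k|-2R\ge c_0\alpha|\xi_k|/2$. Thus
\[
\E(|X_n|-R)_+^2\ge\frac{nc_0^2\alpha^2}8\,T_\xi(r)\ge c\,\alpha T_\xi(r).
\]
The function $x\mapsto(|x|-R)_+$ is $1$-Lipschitz, so the triangle inequality in $L^2$ gives~\eqref{eq:low}.

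\emph{Conclusion.} Taking $a=2\gamma-1$ and $\nu=a/2$ in~\eqref{eq:up} proves sufficiency. Conversely, if $\D(\alpha)=O(\alpha^\gamma)$, then~\eqref{eq:low} gives $T_\xi(r)=O(\alpha^{2\gamma-1})$ at $r=C\sqrt L/\alpha$. These $r$ cover all large values, and $\alpha\asymp\sqrt{\log r}/r$, which proves necessity. The power-law statement follows from~\eqref{eq:up} with $a=q-2$ and $\nu=0$, together with~\eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dimension}]
(i) Run both chains with the same $B$ and $\tau$'s for $j$ steps, where $t=j\alpha\le1$. Each exact step multiplies the state by $1-\alpha+\alpha^2\tau_k$ and adds an isotropic Gaussian vector of variance at most $2\alpha$. So, given the $\tau$'s, $X_j^\circ$ is a centered isotropic Gaussian of variance at most $2t$, and
\[
X_j=X_j^\circ+S,\qquad S=-\alpha\sum_{k<j}c_k\xi_k,
\]
where the $c_k\in[1/4,1]$ depend only on the $\tau$'s. In particular, $\E\ip S{X_j^\circ}=0$ and $\E|S|^2\ge t\alpha R^2/16$.

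Let $X'\sim\Law(X_j^\circ)$ be coupled arbitrarily with $X_j$, and extend the coupling to include $S$ and the $\xi_k$. By the maximal inequality for sub-Gaussian variables,
\[
\E\ip S{X'}\le t\,\E\max_i|\ip{v_i}{X'}|\le2tR\sqrt{t\log(2N)}.
\]
Hence
\[
\E|X_j-X'|^2\ge\E|S|^2-2\E\ip S{X'}\ge tR\Bigl(\frac{\alpha R}{16}-4\sqrt{t\log(2N)}\Bigr).
\]
This is at least $t\alpha R^2/32$ if $t\le t_*:=\alpha^2R^2/(128^2\log(2N))$. The hypothesis ensures $t_*\ge\alpha$, and we take $j=\lfloor\min\{1,t_*\}/\alpha\rfloor$.

(ii) Let $N=\lceil p^3e^{2\psi(\sqrt p)}\rceil$ and draw $v_1,\dots,v_N$ independently and uniformly from $\{\pm1\}^p$. Take a $p^{-1/2}$-net of the unit sphere with at most $(3\sqrt p)^p$ points. Fix $u$ in the net and an integer $0\le j\le\sqrt p$. By Hoeffding's inequality, $\Pr(|\ip u{v_i}|>j)\le2e^{-j^2/2}$. By the same inequality, the fraction of indices $i$ with $|\ip u{v_i}|>j$ exceeds
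\[
2e^{-j^2/2}+e^{-\psi(\sqrt p)}
\]
with probability at most $e^{-2p^3}$. Since $(1+\sqrt p)(3\sqrt p)^pe^{-2p^3}<1$, some list avoids all these events.

Moving a unit vector $u$ to the net changes $\ip u{v_i}$ by at most $1$. For this list and $1\le r\le\sqrt p$, therefore,
\[
\Pr(|\ip u{\xi_k}|>r)\le2e^{-(r-2)_+^2/2}+e^{-\psi(r)}\le C_\psi e^{-\psi(r)}.
\]
The probability vanishes for $r>\sqrt p$, and $r<1$ is covered by enlarging $C_\psi$. Finally, $\log(2N)=o(p)$, so (i) gives the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
Write $x=(y,z)\in\R\times\R^d$, put $\theta=d^{-1/2}$ and $A=\sqrt{6\log d}$, and let
\[
U(y,z)=\frac{\theta^2y^2}2+\frac{|z|^2}2+\frac12\sum_{i=1}^d(z_i-\theta y-A)_+^2.
\]
The linear map $(y,z)\mapsto(z_i-\theta y)_i$ has squared norm $2$, so Assumption~\ref{ass:U} holds with $m=1/d$ and $M=3$. Let $\xi$ be uniform on the $2d$ vectors $(0,\pm8Ae_i)$. Then $\Lambda=64A^2/\sqrt d$ and $\Theta=64A^2$, so $\varepsilon=16A^2+4A\sqrt d$. With $m$ in place of $M$, we would have $\Theta\le m\alpha^2(8A)^4$ and $\varepsilon\le24A^2$. In view of Theorem~\ref{thm:euler}, it remains to bound $\D(\alpha)$ from below.

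Both chains contract in $W_2$, so $\D(\alpha)$ is at least the distance between their invariant laws. Under either law $\E\nabla U=0$. With $F=\sum_i(z_i-\theta y-A)_+$, this gives
\begin{equation}\label{eq:means}
\theta\,\E y=\E F,\qquad \sum_i\E z_i=-\E F.
\end{equation}

Start the exact chain at $0$ and compare it with the Gaussian chain $(\bar y,\bar z)$ obtained by deleting the last term of $U$, using the same Brownian motion. By induction, $y\ge\bar y$ and $z_i\le\bar z_i$ at every step. Each $\bar z_i-\theta\bar y$ is a centered Gaussian of variance at most $16/7<3$. Hence $\E F\le de^{-A^2/6}=1$ at every step, and also under the invariant law.

Under the invariant law of the noisy chain, the state is $(y,w)-\alpha\xi$ with $\xi$ independent of $(y,w)$, and $\E w=\E z$. For each $i$, the event $z=w+2Ae_i$ has probability $1/(2d)$. By~\eqref{eq:means},
\[
\E F\ge\frac1{2d}\sum_i\E(w_i+A-\theta y)=\frac12\Bigl(A-\frac{\E F}d-\E F\Bigr)\ge\frac A2-\E F.
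\]
Thus $\E F\ge A/4$. The two invariant means of $y$ differ by at least $\sqrt d\,(A/4-1)$, which is a lower bound on $\D(\alpha)$.
\end{proof}

\end{document}
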